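# Thirteen ways of combining two theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nelson–Oppen, shiny and gentle combination methods share a symmetry: they keep working when the sizes of models are rescaled. We find all methods with this symmetry. Two decidable theories can be combined uniformly under all rescalings if and only if one of thirteen combination theorems applies to them. Five of the thirteen are new. The resulting lattice has exactly 23 properties, among them the ten generated by stable infiniteness, shininess and gentleness. We also show, with no uniformity assumption, that there are exactly four maximal rescaling-invariant classes within which any number of theories can be combined.

## 1 Introduction

A solver for Satisfiability Modulo Theories has to turn decision procedures for several theories into one for their union. For disjoint signatures, three classical methods say when this can be done (Section 2 defines all terms). Nelson and Oppen [7, 8] require both theories to be stably infinite. Tinelli and Zarba [12] require one theory to be shiny, or equivalently strongly polite [2], and the other only to be decidable. Fontaine [3] requires one theory to be gentle and, in the form given in [13], the other to have computable finite spectra.

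Przybocki, Toledo and Zohar [9] showed that these results cannot be improved, and arranged all such *sharp* theorems in a lattice. In [14] they closed the three classical properties under the lattice operations and duality, and found that the process stops at ten properties. The whole lattice, however, is uncountable [9], and further infinite families have since been found in it [15]. So no finite list of theorems covers all combinable pairs.

Each of these infinite families has a parameter that singles out particular sizes of models: a number, a set of numbers, or a filter. The classical methods have no such parameter. They still work if one theory counts the elements of the domain and the other counts, say, the binary digits of that number. We call such methods *scale-free*, and ask: **what are all the scale-free combination methods?**

The answer is Table 1. Every scale-free method is a special case of one of its rows, and no row can be omitted. This follows from an exact criterion for pairs of theories (Theorem 1). Each theory makes two *demands* and offers two *supplies*, and two theories can be combined uniformly at all scales exactly when each meets the demands of the other. The ten properties of [14] are those of rows 1, 2, 4, 7, 8 and 11.

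**Table 1.** The thirteen combination theorems. All theories are decidable. The types are explained in Section 3.

| Row | $\mathcal T_1$ | $\mathcal T_2$ | Type | Source |
|---|---|---|---|---|
| 1 | SI | SI | (1,1,3,3) | [7, 8] |
| 2 | shiny | any | (0,2,0,3) | [12] |
| 3 | smooth + CFS | ID | (0,2,3,3) | [13, 9] |
| 4 | SI + gentle | CBFS | (1,2,0,3) | [14] |
| 5 | SI + WG | CBFS + GB | (1,2,1,3) | new |
| 6 | SI + CFS + FMP | CBFS + HB | (1,2,2,3) | new |
| 7 | SI + CFS | CBFS + ID | (1,2,3,3) | [14] |
| 8 | gentle | CFS | (2,2,0,3) | [3, 13] |
| 9 | WG + ID | CFS + GB | (2,2,1,3) | new |
| 10 | CFS + FMP + ID | CFS + HB | (2,2,2,3) | new |
| 11 | CFS + ID | CFS + ID | (2,2,3,3) | [1, 9] |
| 12 | WG | CFS + FMP | (2,2,1,2) | [9] |
| 13 | CFS + FMP + HB | CFS + FMP + HB | (2,2,2,2) | new |

We take row 12 to be the case of the cofinite filter in the quasi-gentle family of [9], and do not count it as new. The use of test theories also comes from [9]. Restricting to uniformly invariant objects in order to obtain a classification is an idea familiar from work on Martin's conjecture [11]. Like [9, 14], we treat one-sorted logic only.

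**Outline.** Section 2 gives the preliminaries and defines rescalings. Section 3 presents the classification. Section 4 gives the algorithms, proves that there are no others, and determines which rows are sharp in the sense of [9]. Section 5 treats arbitrarily many theories, and Section 6 concludes. Two proofs are deferred to the appendices.

## 2 Preliminaries

### 2.1 First-order logic

Signatures are countable and effectively presented. Outside of axioms, *formula* means quantifier-free formula. A theory is *decidable* if satisfiability of formulas in it is decidable, and $\mathfrak T$ is the set of decidable theories. The union of two theories, after renaming their symbols apart, is $\mathcal T_1\sqcup\mathcal T_2$. They are *combinable* if this union is decidable.

Let $\mathbb N^*=\{1,2,\dots\}$, write $\infty$ for $\aleph_0$, and take intervals in $\mathbb N^*\cup\{\infty\}$. The *spectrum* $\mathit{Spec}_{\mathcal T}(\phi)\subseteq[1,\infty]$ is the set of sizes of countable models of $\mathcal T$ that satisfy $\phi$. A set is *bounded* if it omits $\infty$, and *admissible* if it is finite or contains $\infty$. Spectra are admissible, by compactness.

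Conjoining $\phi$ with the statement that $n$ fresh variables are distinct replaces its spectrum $S$ by the *truncation* $S\cap[n,\infty]$. In a decidable theory we can therefore decide whether $S$ meets $[n,\infty]$. So boundedness is semi-decidable, and the maximum of a nonempty bounded spectrum can be computed.

**Lemma 1 (Fontaine's lemma [3, 9]).** *From a formula $\phi$ of $\mathcal T_1\sqcup\mathcal T_2$ one can compute finitely many pairs $(\phi_1^k,\phi_2^k)$ with*
$$\mathit{Spec}(\phi)=\bigcup_k \big(\mathit{Spec}_{\mathcal T_1}(\phi_1^k)\cap\mathit{Spec}_{\mathcal T_2}(\phi_2^k)\big).$$
*Moreover, $\mathcal T_1$ and $\mathcal T_2$ are combinable if and only if one can decide whether $\mathit{Spec}_{\mathcal T_1}(\phi_1)$ meets $\mathit{Spec}_{\mathcal T_2}(\phi_2)$.*

The pairs come from purifying $\phi$, passing to disjunctive normal form, and listing the arrangements of the shared variables. Two models of equal size that agree on the arrangement can be superimposed along a bijection.

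**Lemma 2.** *Let $\mathcal E=(E_i)$ be a sequence of admissible sets such that $E_i\cap[n,\infty]\neq\emptyset$ is decidable in $i$ and $n$. There is a decidable theory $\mathcal T[\mathcal E]$ with nullary predicates $P_i$ such that $\mathit{Spec}(P_i)=E_i$. Each of its spectra can be computably written as a finite union of sets $[n,\infty]$ and $E_i\cap[n,\infty]$.*

*Proof.* The axioms say that the $P_i$ are mutually exclusive, that $P_i$ excludes size $n$ for each finite $n\notin E_i$, and that $P_i$ excludes all sizes $\ge n$ whenever $E_i\cap[n,\infty]=\emptyset$. In a conjunction of literals, the equalities and disequalities have spectrum $\emptyset$ or $[n,\infty]$, computably. The other literals have spectrum $\emptyset$, $E_i$ or $[1,\infty]$. Now use disjunctive normal form. ∎

### 2.2 Theory combination properties

A decidable theory is, or has:

- *stably infinite* (SI) if every nonempty spectrum is unbounded;
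- *smooth* if every spectrum is upward closed;
- the *finite model property* (FMP) if every nonempty spectrum has a finite element. By truncation, this says that every unbounded spectrum is an infinite set;
- *computable finite spectra* (CFS) if $n\in\mathit{Spec}(\phi)$ is decidable in $\phi$ and $n\in\mathbb N^*$;
- *computable bounded finite spectra* (CBFS) if $\mathit{Spec}(\phi)$ can be computed from $\phi$ and any finite $m$ with $\mathit{Spec}(\phi)\subseteq[1,m]$;
- *infinitely decidable* (ID) if $\infty\in\mathit{Spec}(\phi)$ is decidable in $\phi$;
- *gentle* if from $\phi$ one can compute either a list of the elements of a bounded spectrum, or a finite list of the elements missing from an unbounded one;
- *weakly gentle* (WG) if it has CFS and every unbounded spectrum is cofinite;
- *shiny* if it is smooth and has CFS and FMP. By truncation, this agrees with the usual definition.

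The classification requires two more properties, both weaker than ID.

**Definition 1.** A decidable theory is *gap-bounded* (GB) if from $\phi$ one can compute $u\in\mathbb N^*$ such that $\mathit{Spec}(\phi)$, if nonempty and bounded, has an element $\le u$.

It is *hit-bounded* (HB) if from $\phi$ and a program deciding an infinite set $D\subseteq\mathbb N^*$ one can compute $u\in\mathbb N^*$ such that $\mathit{Spec}(\phi)$, if bounded, either lies in $[1,u]$ or meets $D\cap[1,u]$.

### 2.3 Rescalings and the lattice

A *scale* is a computable nondecreasing surjection $g:\mathbb N^*\to\mathbb N^*$, extended by $g(\infty)=\infty$. It cuts $\mathbb N^*$ into finite intervals $g^{-1}(1),g^{-1}(2),\dots$, its *blocks*. When we list only finitely many blocks, the remaining ones are singletons.

A *rescaling* is a pair of scales $\rho=(g,h)$, given by programs. It acts by $\rho(S)=h^{-1}(g(S))$, so $\rho(S)$ meets $R$ exactly when $g(S)$ meets $h(R)$. Rescalings thus merge and split sizes while keeping their order. They do not skip sizes, since that would destroy smoothness. The following facts are immediate.

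> **(R)** The set $\rho(S)$ is nonempty, bounded or infinite exactly when $S$ is. It is upward closed or cofinite whenever $S$ is. From $\rho$ and a decision procedure for $S$, an upper bound on $S$, or a finite $c$ with $[c,\infty]\subseteq S$, one can compute the same for $\rho(S)$.

**Definition 2.** Decidable theories $\mathcal T_1,\mathcal T_2$ are *robustly combinable* if there is an algorithm that, given $\phi_1$, $\phi_2$ and a rescaling $\rho$, decides whether $\rho(\mathit{Spec}_{\mathcal T_1}(\phi_1))$ meets $\mathit{Spec}_{\mathcal T_2}(\phi_2)$.

This relation is symmetric, and it implies combinability. For $X\subseteq\mathfrak T$, let $G(X)$ be the set of decidable theories combinable with every member of $X$, as in [9]. Let $G_r(X)$ be the set of those robustly combinable with every member of $X$. Both maps are antitone Galois connections, so the values of each, called its *closed sets*, form a complete lattice. A pair $(X,Y)$ is *sharp* if $G(X)=Y$ and $G(Y)=X$.

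We use the theorem of Kreisel, Lacombe and Shoenfield [5]. Suppose an algorithm halts on every program for a total function $f:\mathbb N\to\mathbb N$, with an output that depends only on $f$. Then a single oracle machine computes that output from the oracle $f$, for every total computable $f$. Coding two formulas and the block lengths of two scales into $f$ gives the following.

**Lemma 3.** *If $\mathcal T_1,\mathcal T_2$ are robustly combinable, the problem of Definition 2 is solved by a machine that accesses $g$ and $h$ only by asking for the lengths of their blocks. If it halts having read only the first $k$ blocks of each, its answer is correct for all scales that begin with those blocks.*

## 3 How many methods are there?

Each column of Table 2 is a chain of properties (Lemma 4). The *demands* $d,d_\infty$ of a decidable theory are the least levels at which it has the property of the column. Its *supplies* $s,s_\infty$ are the greatest such levels. Its *type* is $(d,s,d_\infty,s_\infty)$.

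**Table 2.** Demands and supplies.

| Level | Demand $d$ | Supply $s$ | Demand $d_\infty$ | Supply $s_\infty$ |
|---|---|---|---|---|
| 0 | smooth | any | gentle | any |
| 1 | SI | CBFS | WG | GB |
| 2 | any | CFS | CFS + FMP | HB |
| 3 | | | any | ID |

The type of a set of theories consists of the largest demands and smallest supplies of its members. The empty set has type $(0,2,0,3)$.

For a tuple $\tau=(d,s,d_\infty,s_\infty)$, let $\tau^\perp=(s,d,s_\infty,d_\infty)$. Let $\mathfrak T_\tau$ be the set of decidable theories with demands at most $d,d_\infty$ and supplies at least $s,s_\infty$. By Lemma 4, the row of Table 1 with type $\tau$ pairs $\mathfrak T_\tau$ with $\mathfrak T_{\tau^\perp}$. Let $\Lambda$ consist of the thirteen types in the table and their duals. Three of them are self-dual, so $|\Lambda|=23$.

**Theorem 1.** *For decidable theories $\mathcal T_1,\mathcal T_2$, the following are equivalent.*

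1. *They are robustly combinable.*
2. *Each meets the demands of the other: $d(\mathcal T_i)\le s(\mathcal T_j)$ and $d_\infty(\mathcal T_i)\le s_\infty(\mathcal T_j)$ for $\{i,j\}=\{1,2\}$.*
3. *In one order or the other, they satisfy a row of Table 1.*

*Proof.* Theorem 4 shows that (1) implies (2). Condition (2) says that $\mathcal T_2\in\mathfrak T_{\tau^\perp}$, where $\tau$ is the type of $\mathcal T_1$. So (2) implies (3), by Lemma 5 with $X=\{\mathcal T_1\}$. Theorem 3 shows that (3) implies (1). ∎

**Theorem 2.** *The closed sets of $G_r$ are exactly the 23 distinct sets $\mathfrak T_\sigma$ with $\sigma\in\Lambda$, and $G_r(\mathfrak T_\sigma)=\mathfrak T_{\sigma^\perp}$. No row can be omitted from Theorem 1.*

*Proof.* If $X$ has type $\tau$, then $G_r(X)=\mathfrak T_{\tau^\perp}$ by Theorem 1. This set is on the list, by Lemma 5.

By Lemma 6, each $\sigma\in\Lambda$ is the type of a theory $\mathcal T_\sigma$. Hence the set $\mathfrak T_\sigma$ has type $\sigma$. So the 23 sets are distinct, and $G_r(\mathfrak T_\sigma)=\mathfrak T_{\sigma^\perp}$.

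Finally, suppose $\mathcal T_\sigma\in\mathfrak T_\pi$ and $\mathcal T_{\sigma^\perp}\in\mathfrak T_{\pi^\perp}$. Then each coordinate of $\sigma$ is both at most and at least that of $\pi$, so $\pi=\sigma$. Thus only one row covers this pair of theories. ∎

### 3.1 From pairs of theories to methods

A combination method asks each theory for information about its spectra, and works from that information alone. Formally, an *interface* is any relation between natural numbers, called *certificates*, and admissible sets. A theory *implements* it if a certificate for $\mathit{Spec}(\phi)$ can be computed from $\phi$.

A *method* for interfaces $I,J$ is an algorithm that decides whether $S$ meets $R$, given an $I$-certificate for $S$ and a $J$-certificate for $R$. It is *scale-free* if an $I$-certificate for $\rho(S)$ can be computed from $\rho$ and an $I$-certificate for $S$. Nothing is required of $J$.

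The classical methods are scale-free. For Nelson–Oppen, the certificate is one bit saying whether $S$ is empty or unbounded. For shiny combination it is the least element of a nonempty $S$, and for gentle combination it is the list that gentleness provides.

**Corollary 1.** *For every scale-free method there is $\sigma\in\Lambda$ such that all decidable theories implementing $I$ lie in $\mathfrak T_\sigma$, and all those implementing $J$ lie in $\mathfrak T_{\sigma^\perp}$.*

*Proof.* Call these two sets of theories $X$ and $Y$. Rescaling the first certificate and running the method shows that $Y\subseteq G_r(X)$. By Theorem 2, $G_r(X)=\mathfrak T_{\sigma^\perp}$ for some $\sigma\in\Lambda$, and then $X\subseteq G_r(G_r(X))=\mathfrak T_\sigma$. ∎

The uniformity in Definition 2 also follows from relativization. The next statement is proved in Appendix A.

**Proposition 1.** *Decidable theories $\mathcal T_1,\mathcal T_2$ are robustly combinable if and only if, for every sequence $\rho_1,\rho_2,\dots$ of rescalings, the set*
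$$\{(k,\phi_1,\phi_2):\rho_k(\mathit{Spec}_{\mathcal T_1}(\phi_1))\cap\mathit{Spec}_{\mathcal T_2}(\phi_2)\ne\emptyset\}$$
*is decidable with an oracle for the block lengths of the $\rho_k$. The sequence need not be computable.*

### 3.2 How the properties are related

**Lemma 4.** *The following hold for decidable theories.*

1. *Smooth implies SI, SI implies CBFS and ID, and CFS implies CBFS.*
2. *Gentle implies WG, which implies CFS + FMP. Also ID implies HB, which implies GB.*
3. *Gentle implies ID, WG implies HB, and CFS + FMP implies GB.*
4. *Shiny implies gentle.*

*Proof.* Only the claims about GB and HB need an argument. An ID theory can return an upper bound for the spectrum whenever it is bounded, so it is HB. Taking $D=\mathbb N^*$ shows that HB implies GB.

A WG theory can search in parallel for an upper bound on the spectrum and for an element of $D$ in it, and return whichever it finds. One search succeeds, because an unbounded spectrum is cofinite. With CFS and FMP, the least element of a nonempty spectrum can be computed, which gives GB. ∎

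**Lemma 5.** *If $X\subseteq\mathfrak T$ has type $\tau$, there is $\sigma\in\Lambda$ with $X\subseteq\mathfrak T_\sigma$ and $\mathfrak T_{\tau^\perp}=\mathfrak T_{\sigma^\perp}$.*

*Proof.* By Lemma 4 and Table 2, $\tau=(d,s,d_\infty,s_\infty)$ obeys four constraints:

- if $d\le1$, then $s\ge1$ and $s_\infty=3$;
- if $s\le1$, then $d_\infty=3$;
- if $d=0$, then $d_\infty\in\{0,3\}$;
- $d_\infty+s_\infty\ge3$.

For $s=2$ this leaves $(0,2,0,3)$, $(0,2,3,3)$, the four tuples $(1,2,k,3)$, and the ten tuples $(2,2,k,l)$ with $k+l\ge3$. For $s\le1$ it leaves $(0,1,3,3)$, $(1,1,3,3)$, and the eight tuples $(2,1,3,k)$ and $(2,0,3,k)$.

All but three of these 26 tuples are in $\Lambda$, and for those we take $\sigma=\tau$. For $\tau=(0,1,3,3)$, take $\sigma=(1,1,3,3)$: both $\mathfrak T_{\tau^\perp}$ and $\mathfrak T_{\sigma^\perp}$ are the SI theories. For $\tau=(2,0,3,1)$ or $(2,0,3,2)$, take $\sigma=(2,0,3,0)$: both sets are the shiny theories. ∎

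### 3.3 Test theories

Fix an undecidable set $U\subseteq\mathbb N^*$. As in [1, 13], let $F(i)\in[2,\infty]$ be two plus the running time of the $i$th Turing machine. Then $F(i)\ge n$ is decidable, but $F(i)=\infty$ is not.

**Table 3.** Sequences $\mathcal E$ and the types of $\mathcal T[\mathcal E]$. We put $2\cdot\infty=\infty$.

| Name | $E_i$ | Type |
|---|---|---|
| a | $\{\infty\}$ | (0,2,3,3) |
| b | $[1,\infty]\setminus\{2\}$ | (1,2,0,3) |
| c | $[1,\infty]$, with $F(i)$ removed if it is finite | (1,2,1,3) |
| d | $\{2n:n\in[1,\infty]\}$ | (1,2,2,3) |
| e | $\{1\}$ | (2,2,0,3) |
| f | $[1,F(i)]$ | (2,2,1,2) |
| g | $\{2n:n\in[1,F(i)]\}$ | (2,2,2,1) |
| h | $\{F(i)\}$ | (2,2,3,0) |
| i | $U\cup\{\infty\}$ | (1,1,3,3) |
| j | $\{1,2\}$ if $i\in U$, and $\{2\}$ otherwise | (2,0,3,3) |

**Lemma 6.** *Every $\sigma\in\Lambda$ is the type of a decidable theory.*

*Proof.* Each property in Table 2 holds of the sets $[n,\infty]$ and passes to finite unions; for GB and HB, take the largest of the values $u$. By Lemma 2, it is therefore enough to check the properties on truncations of the $E_i$.

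The positive claims in Table 3 are then immediate, using Lemma 4(3) for f and g. The negative claims that involve computability are as follows. We could decide $F(i)=\infty$ if c were gentle, if f were ID, if g were HB (take $D$ to be the odd numbers), or if h were GB. We could decide $U$ if i had CFS or j had CBFS. The other negative claims follow from these by Lemma 4, or from the shapes of the sets.

The constant sequence $[1,\infty]$ gives $(0,2,0,3)$. Interleaving two sequences, written $+$, gives a theory that has a property exactly when both components do. The remaining twelve types arise as follows:

- $(1,2,3,3)$ from a + b, and $(2,0,3,0)$ from h + j;
- $(2,2,1,3)$, $(2,2,2,3)$ and $(2,2,3,3)$ from c + e, d + e and a + e;
- $(2,2,2,2)$, $(2,2,3,2)$ and $(2,2,3,1)$ from d + f, a + f and a + g;
- $(2,1,3,k)$, for $k=0,1,2,3$, from i + h, i + g, i + f and i + e. ∎

In particular, each of the 23 properties has a single complete test theory for robust combination: $G_r(\{\mathcal T_\sigma\})=G_r(\mathfrak T_\sigma)$.

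## 4 Five new combination methods

We prove all thirteen rows together, since the known ones must also be shown to be robust.

**Theorem 3.** *If $\mathcal T_1,\mathcal T_2$ satisfy a row of Table 1, they are robustly combinable. In particular, $\mathcal T_1\sqcup\mathcal T_2$ is decidable.*

*Proof.* Put $S=\rho(\mathit{Spec}_{\mathcal T_1}(\phi_1))$ and $R=\mathit{Spec}_{\mathcal T_2}(\phi_2)$. If either is empty, answer no. Otherwise, in row 1, answer yes.

In the other rows $\mathcal T_1$ has CFS, so membership of finite numbers in $S$ is decidable by (R). We run two procedures in parallel. Each is correct whenever it halts. The first halts if $S$ or $R$ is bounded, and the second halts if both are unbounded.

**Procedure I.** Search for an upper bound on $S$ or on $R$.

If $S$ is bounded, then $\mathcal T_1$ is not SI. So we are in rows 8–13, and $\mathcal T_2$ has CFS. Test the finitely many elements of $S$ for membership in $R$.

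If $R$ is bounded and we are in rows 4–13, compute $R$ by CBFS and test its elements for membership in $S$. In rows 2 and 3 the set $S$ is upward closed, so it suffices to test whether $\max R\in S$.

**Procedure II.** This procedure can only answer yes.

*Rows 2–11.* Here $\mathcal T_1$ is ID, and we proceed only if $S$ is unbounded. If $R$ is also unbounded, then yes is correct. So we need a condition that is eventually verified when $R$ is unbounded, and that makes a bounded $R$ meet $S$. Let $k$ be the third coordinate of the type of the row.

- If $k=0$, gentleness gives a finite $c$ with $[c,\infty]\subseteq S$. Answer yes if $R$ meets $[c,\infty]$.
- If $k=1$, then $S$ is cofinite and $\mathcal T_2$ is GB. Let $u_n$ be the value that GB gives for $R\cap[n,\infty]$. Answer yes on finding $n$ such that $[n,u_n]\subseteq S$ and $R$ meets $[n,\infty]$. When $R$ is unbounded, every large $n$ qualifies. When $R$ is bounded and $n$ qualifies, $R$ has an element of $[n,u_n]$.
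- If $k=2$, then $D=S\cap\mathbb N^*$ is infinite and decidable, and $\mathcal T_2$ is HB. Compute $u$ for $\phi_2$ and $D$, and answer yes if $R$ has an element above $u$. A bounded $R$ with such an element meets $D$.
- If $k=3$, then $\mathcal T_2$ is ID. Answer yes if $R$ is unbounded.

*Row 12.* Search for a finite common element. If both sets are unbounded, then $S$ is cofinite and $R$ is infinite, so there is one.

*Row 13.* In a theory with CFS and HB, consider the following *unboundedness test* for a spectrum $Q$. Run the HB algorithm on $D=\mathbb N^*\setminus Q$, and accept if it returns some $u$ and $Q$ has an element above $u$.

The test never accepts a bounded $Q$, because then $D$ is infinite and disjoint from $Q$, which forces $Q\subseteq[1,u]$. It accepts every unbounded $Q$ that is not cofinite. On a cofinite $Q$ its behavior does not matter.

Search for a finite common element of $S$ and $R$, and in parallel run the test on the spectra of $\phi_1$ and $\phi_2$. Answer yes if a common element appears or both tests accept. Suppose both sets are unbounded and have no finite common element. Both are infinite by FMP, so neither is cofinite. By (R), the spectrum of $\phi_1$ is not cofinite either. Hence both tests accept. ∎

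**Example 1.** Consider a theory as in Lemma 2 whose predicates can say that the domain is even or infinite, that it is odd or infinite, or that it has at most $F(i)$ elements. Its type is $(2,2,2,2)$. Row 13 shows that it is combinable with a copy of itself, and no other row applies.

### 4.1 There are no other methods

For an infinite decidable $D\subseteq\mathbb N^*$, let $e_D$ be a scale whose even-numbered blocks are singletons from $D$. If $1\in D$, let $o_D$ be a scale whose odd-numbered blocks are singletons from $D$. Both can be computed from a program for $D$: choose increasing, non-adjacent elements of $D$, and use the intervals left over as the other blocks.

**Theorem 4.** *Let $\mathcal T_1,\mathcal T_2$ be robustly combinable.*

1. *If $\mathcal T_1$ is not smooth, then $\mathcal T_2$ has CBFS.*
2. *If $\mathcal T_1$ is not SI, then $\mathcal T_2$ has CFS.*
3. *If $\mathcal T_1$ lacks FMP, then $\mathcal T_2$ is ID.*
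4. *If $\mathcal T_1$ has CFS but is not WG, then $\mathcal T_2$ is HB.*
5. *If $\mathcal T_1$ has CFS but is not gentle, then $\mathcal T_2$ is GB.*

*Consequently, each theory meets the demands of the other.*

*Proof.* Write $S$ for a spectrum of $\mathcal T_1$, and $R$ for the spectrum of a given formula of $\mathcal T_2$. The first three parts adapt test-theory arguments from [9, 14]. The last two use the machine of Lemma 3.

(1) Some $S$ contains a finite $p$ but not $p+1$. Let $g$ begin with the blocks $[1,p]$ and $\{p+1\}$, so that $1\in g(S)$ and $2\notin g(S)$. Suppose $R\subseteq[1,m]$ and $n\le m$. Let $h$ begin with $[1,n]$ and $[n+1,m+1]$. Then $h(R\cap[n,\infty])\subseteq\{1,2\}$, and this set meets $g(S)$ exactly when $n\in R$.

(2) Take a nonempty bounded $S$. Let $g$ begin with $[1,\max S]$, and $h$ with $[1,n]$. Then $g(S)=\{1\}$, which meets $h(R\cap[n,\infty])$ exactly when $n\in R$.

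(3) Some $S$ equals $\{\infty\}$, and it meets $R$ exactly when $\infty\in R$.

(4) Fix an unbounded $S$ that is not cofinite. By truncation, assume $1\notin S$. Put $g=o_{\mathbb N^*\setminus S}$, so that all finite elements of $g(S)$ are even. Given $R$ and $D$, run the machine with $g$ and $h=e_D$.

If it answers no, then $R$ is bounded, and we return an upper bound for $R$. If it answers yes having read only the first $2k$ blocks, we return the element $u$ of the $2k$th block of $h$.

Suppose, in the second case, that $R$ is bounded and misses $D\cap[1,u]$. Let $h'$ keep the first $2k$ blocks of $h$, followed by a block long enough to contain the rest of $R$. Then $h'(R)$ consists of odd numbers, so it misses $g(S)$. This contradicts Lemma 3.

(5) Given $R$, run the machine with identity scales on each formula $\phi_1$ of $\mathcal T_1$. Let $S$ be the spectrum of $\phi_1$, and suppose the machine reads only the first $k=k(\phi_1)$ blocks. Call $\phi_1$ *useful* if the answer is yes and $S$ omits some finite $x\ge k+2$. This condition is semi-decidable, by CFS.

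If $\phi_1$ is useful and $R$ is nonempty and bounded, then $R$ has an element $\le k+1$. For suppose $R\subseteq[k+2,m]$. After $k$ singleton blocks, continue $g$ with $[k+1,x-1]$ and $\{x\}$, and continue $h$ with $\{k+1\}$ and $[k+2,m]$. Then $h(R)=\{k+2\}$ misses $g(S)$, which contradicts Lemma 3.

We therefore search in parallel for a useful formula and for an upper bound on $R$, and return $k+1$ or that bound. Suppose neither search succeeds. Then $R$ is unbounded, so for every $\phi_1$ the answer no means that $S$ is bounded. No formula is useful, so the answer yes means that $[k+2,\infty]\subseteq S$. Using CFS, we can list $S$ in the first case and its complement in the second. So $\mathcal T_1$ is gentle, a contradiction.

Parts (1) and (2) give $d(\mathcal T_1)\le s(\mathcal T_2)$. If $\mathcal T_1$ has CFS, parts (3)–(5) give $d_\infty(\mathcal T_1)\le s_\infty(\mathcal T_2)$. If it does not, then (2) with the roles exchanged shows that $\mathcal T_2$ is SI, so $s_\infty(\mathcal T_2)=3$. The other two inequalities follow by symmetry. ∎

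### 4.2 Sharpness

By Theorem 2, no row can be improved by a scale-free method. Sharpness for $G$ asks more, since it also rules out improvements that treat each pair of theories separately. The answer separates the known rows from the new ones.

**Theorem 5.** *Rows 1–4, 7, 8, 11 and 12 are sharp. In each of rows 5, 6, 9, 10 and 13, some decidable theory outside the second class is combinable with every theory of the first.*

The proof is in Appendix B. The phenomenon resembles Friedberg's example [4] of a functional that is computable on every computable sequence of inputs, but by no single algorithm.

## 5 Combining any number of theories

A solver usually supports many theories, so it needs a class in which all finite unions are decidable. For this question we can drop uniformity and work with ordinary combinability.

For a decidable $\mathcal T$ and a rescaling $\rho=(g,h)$, let $\rho\mathcal T$ be the theory that Lemma 2 builds from the sets $\rho(\mathit{Spec}_{\mathcal T}(\phi))$. The lemma applies because $\rho(S)$ meets $[n,\infty]$ exactly when $S$ meets $[\min g^{-1}(h(n)),\infty]$. A set $X\subseteq\mathfrak T$ is *invariant* if $\mathcal T\in X$ implies $\rho\mathcal T\in X$ for every $\rho$.

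As in [9], a theory is *$n$-decidable* if, for that fixed $n$, one can decide whether $n\in\mathit{Spec}(\phi)$. Call a decidable theory *capped* if it is $n$-decidable for every $n$, and some finite $N$ bounds all of its bounded spectra.

**Theorem 6.** *For an invariant set $X\subseteq\mathfrak T$, the following are equivalent.*

1. *Every disjoint union of at most three members of $X$, with repetitions allowed, is decidable.*
2. *Every finite disjoint union of members of $X$ is decidable.*
3. *$X$ is contained in one of four classes: the SI theories, the capped theories, the CFS + ID theories, or the WG theories.*

*The four classes are invariant, closed under $\sqcup$, and pairwise incomparable.*

*Proof.* Assume (1), and suppose $X$ contains a theory that is not SI. Take a nonempty bounded spectrum $S$ of that theory. If $g$ begins with $[1,\max S]$ and $h$ begins with $[1,n]$, then $\rho(S)=[1,n]$. This set meets $R\cap[n,\infty]$ exactly when $n\in R$. So every member of $X$ is $n$-decidable, for every $n$.

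Suppose further that some member is not capped. Its bounded spectra then have arbitrarily large maxima. By searching and truncating, we can compute formulas with spectra $\{m_1\},\{m_2\},\dots$, where $m_1<m_2<\cdots$. Let $g$ be the scale whose blocks end at these numbers, and let $h$ be the identity. The rescaled theory has a formula with spectrum $\{k\}$, computably in $k$. So every member of $X$ has CFS.

Suppose finally that some $\mathcal T_0\in X$ is not ID. If a member $\mathcal T$ were not WG, it would have an unbounded spectrum $S$ whose complement $D$ is infinite and, after truncation, contains 1. Then $e_D(S)\cap o_D(S)=\{\infty\}$. The union of $\mathcal T_0$ with the two corresponding rescalings of $\mathcal T$ would decide whether a spectrum of $\mathcal T_0$ contains $\infty$. This contradicts (1), so all members are WG. Hence (1) implies (3).

Two theories from the same class are combinable. For SI, CFS + ID and WG, use rows 1, 11 and 12. For capped theories with a common bound $N$, two spectra meet exactly when both have an element above $N$ or they share one of $1,\dots,N$.

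The remaining requirements of each class pass to finite unions and intersections of spectra. So each class is closed under $\sqcup$, by Lemma 1. Thus (3) implies (2), which trivially implies (1).

Invariance follows from (R) and Lemma 2. For $n$-decidability, note that whether $n\in\rho(S)$ depends on only one block of $S$.

Each of the following sequences gives a theory that lies in exactly one of the four classes:

- SI: $E_i=[1,\infty]$ for $i\in U$, and $E_i=[2,\infty]$ otherwise;
- capped: e + i;
- CFS + ID: the sequence $E_i=\{i\}$ interleaved with a;
- WG: f. ∎

**Example 2.** Every decidable theory with universal axioms and no function or constant symbols is WG. Its models are closed under substructures. Hence $n\in\mathit{Spec}(\phi)$ exactly when $\phi$ has a model with at least $n$ elements in which its variables take at most $n$ values. This is decidable, and it holds for all large $n$ if the spectrum is unbounded.

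## 6 Conclusion

Every scale-free method for combining two theories is a special case of one of thirteen, and four numbers attached to each theory determine which of them apply. For arbitrarily many theories, invariance alone leaves four maximal classes, one of which is that of Nelson and Oppen.

The classification for pairs concerns uniform methods. Theorem 5 and the capped theories show that it does not carry over unchanged to arbitrary invariant combination theorems, and we have not classified those. We also leave open whether the list remains finite when several sorts are shared.

## A Proof of Proposition 1

The forward direction is Lemma 3. For the converse, suppose the theories are not robustly combinable. We build a sequence by finite extensions, defeating the oracle machines $\Phi_1,\Phi_2,\dots$ in turn.

Suppose $\rho_1,\dots,\rho_{k-1}$ have been chosen and $\Phi_e$ is next. Say that a finite list of rescalings makes $\Phi_e$ halt on an input if it halts while querying only members of the list. There are two ways to defeat $\Phi_e$.

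1. Some proper extension of the current list makes $\Phi_e$ halt with a wrong answer on an input $(k,\phi_1,\phi_2)$. Adopt that extension.
2. For some $\rho,\phi_1,\phi_2$, no finite list beginning with $\rho_1,\dots,\rho_{k-1},\rho$ makes $\Phi_e$ halt on $(k,\phi_1,\phi_2)$. Put $\rho_k=\rho$.

Suppose neither is available. Given $\rho,\phi_1,\phi_2$, search for a list beginning with $\rho_1,\dots,\rho_{k-1},\rho$ that makes $\Phi_e$ halt on $(k,\phi_1,\phi_2)$. A halting computation reads finitely many blocks, so it suffices to try lists whose later members have only finitely many non-singleton blocks. The search succeeds because (2) fails, and the answer is correct because (1) fails. So the theories are robustly combinable, a contradiction.

Hence every $\Phi_e$ is defeated, and the resulting sequence violates the condition of the proposition. ∎

## B Proof of Theorem 5

**The sharp rows.** Rows 1, 2, 3, 8 and 11 are sharp by [9], and rows 4 and 7 by [14]. We include a proof for row 12.

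Both of its classes contain the theory built from $E_i=\{i\}$. So a theory $\mathcal T$ combinable with either class has CFS.

If $\mathcal T$ is combinable with all WG theories, it has FMP. Otherwise it would have the spectrum $\{\infty\}$, which meets $[1,F(i)]$ exactly when $F(i)=\infty$.

If $\mathcal T$ is combinable with all CFS + FMP theories, it is WG. Otherwise it would have an unbounded spectrum $S$ with infinite decidable complement $D$. Let $E_i$ consist of the first $F(i)$ elements of $D$ if $F(i)$ is finite, and let $E_i=D\cup\{\infty\}$ otherwise. Then $\mathcal T[\mathcal E]$ has CFS and FMP, and $E_i$ meets $S$ exactly when $F(i)=\infty$.

**Two theories from a small major subset.** Write c.e. for computably enumerable, and $\overline A$ for the complement of $A$. We use Lachlan's small major subset theorem ([6]; see [10, Chapter X, §4]). It states that every undecidable c.e. set $B$ has a c.e. subset $A$, with $B\setminus A$ infinite, that is:

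- *major*: every c.e. set containing $\overline B$ contains all but finitely many elements of $\overline A$;
- *small*: if $V,V'$ are c.e. and $V'\cap(B\setminus A)\subseteq V$, then $(V'\setminus B)\cup V$ is c.e.

Fix such $A$ and $B$. Let $\beta(j)$ and $\alpha(j)$ in $[1,\infty]$ be the stages at which $j$ is enumerated into $B$ and into $A$, with $\infty$ meaning never. By delaying the enumeration of $A$, assume $\beta(j)\le\alpha(j)$. Define
$$R_j=[\beta(j),\alpha(j)],\qquad R'_j=R_j\cup\{n\in\mathbb N^*:n\text{ is even and }n\le\beta(j)\}.$$
Lemma 2 turns these sequences into decidable theories $\mathcal R$ and $\mathcal R'$, both with CFS. The sets $R_j$ and $R'_j$ are bounded exactly when $j\in A$. Whenever $R'_j$ is unbounded, it is infinite.

**$\mathcal R$ is not GB, and $\mathcal R'$ is not HB.** Suppose otherwise, taking $D$ to be the odd numbers in the case of $\mathcal R'$. In either case we obtain a total computable $u$ with $\beta(j)\le u(j)$ for all $j\in A$. Then $W=\{j:\beta(j)>u(j)\}$ is decidable, and $\overline B\subseteq W\subseteq\overline A$.

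Since $A$ is major, $W$ contains all but finitely many elements of $B\setminus A$. So $W\cap B$ is an infinite c.e. set, and it has an infinite decidable subset $Z$. Now $\overline Z$ is a c.e. set that contains $\overline B$ and omits infinitely many elements of $\overline A$. This is a contradiction.

Hence $\mathcal R$ lies outside the second class of rows 5, 6, 9 and 10, and $\mathcal R'$ lies outside that of row 13.

**Both theories are nevertheless combinable with the first classes.** Let $\mathcal T$ belong to the first class of one of these five rows, so that it has CFS and FMP. By Lemmas 1 and 2, moving truncations to the side of $\mathcal T$, it suffices to decide whether $S=\mathit{Spec}_{\mathcal T}(\phi)$ meets $R_j$ (or $R'_j$, in row 13).

All theories involved have CFS, so Procedure I handles the case in which one of the two sets is bounded. It remains to give a semi-decidable condition that holds when both are unbounded and implies that they meet.

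Code formulas by positive integers, and let $x$ be the code of $\phi$. By CFS and FMP, there is a computable $f$ with $f(y)\ge y$ such that every unbounded spectrum of a formula with code at most $y$ meets $[y,f(y)]$. Put
$$A_f=\{j\in B:\alpha(j)<f(\beta(j))\}\subseteq A.$$
Both $A_f$ and $V=B\setminus A_f$ are c.e., and $V$ contains $B\setminus A$. Since $A$ is small, taking $V'=\mathbb N$ shows that $\overline B\cup V=\overline{A_f}$ is c.e. So $A_f$ is decidable, and hence so is the condition
$$j\notin A_f\quad\text{and}\quad\alpha(j)\ge f(x).\tag{$*$}$$

Condition $(*)$ holds whenever $j\notin A$. It also implies that an unbounded $S$ meets $R_j$:

- if $\beta(j)=\infty$, both sets contain $\infty$;
- if $\beta(j)\le x$, then $R_j$ contains $[x,f(x)]$;
- if $x<\beta(j)<\infty$, then $R_j$ contains $[\beta(j),f(\beta(j))]$.

In rows 5, 6, 9 and 10, the theory $\mathcal T$ is ID. We use the condition that $S$ is unbounded and $(*)$ holds.

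In row 13, we use the condition that either $S$ and $R'_j$ have a finite common element, or $(*)$ holds and the unboundedness test from Theorem 3 accepts $S$. Either alternative implies that $S$ meets $R'_j$. If both sets are unbounded and have no finite common element, then $S$ is not cofinite, so the test accepts it, and $(*)$ holds because $j\notin A$. ∎
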